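\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
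\newcommand{\EE}{\mathbb E}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{On integral operations on topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study endomorphisms of $\THH$ as a functor on $\Oo$-monoidal stable $\infty$-categories, which Ramzi computed after rational or telescopic localization. We give an integral formula for every operad $\Oo$, and deduce that Ramzi's answer holds without localization for $\Oo=\EE_n$, $n<\infty$. For $\Oo=\EE_\infty$ we determine all operations modulo those that vanish on homotopy groups, and we prove that there are uncountably many of the latter.
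\end{abstract}

\section*{Introduction}

A multiplication on a stable $\infty$-category gives rise to natural operations on its topological Hochschild homology. The classical examples are Loday's operations on the Hochschild homology of commutative rings \cite{Lod}. If the kind of multiplication is prescribed by a single-colored $\infty$-operad $\Oo$, all such operations are collected in the spectrum
\[\Op(\Oo):=\mathrm{end}_{\Fun(\mathrm{Alg}_\Oo(\Catp),\Sp)}(\THH).\]

Write $\T$ for the circle group. Ramzi \cite{Ram} proved that $\Op(\Oo)\simeq\Sph[\T]$ for the trivial operad, and for general $\Oo$ he constructed a map
\[\alpha_\Oo:\bigoplus_{r\geq1}\Sph[(\Oo(r)^{\gamma_r}\times\T)_{hC_r}]\longrightarrow\Op(\Oo),\]
where $\Oo(r)^{\gamma_r}$ is the space of homotopy fixed points of $\Z$ acting through an $r$-cycle. His second main theorem says that $\alpha_\Oo$ splits on every finite subsum, and gives an equivalence if both its source and $\THH$ are rationalized or $T(n)$-localized. He also showed that the cyclotomic Frobenii give operations outside the image of $\alpha_{\EE_\infty}$. He left the integral computation open, asking whether these account for the whole difference or whether there are further, ``exotic'' operations.

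The purpose of this paper is to treat the integral problem. A loop in $\Oo(r)_{h\Sigma_r}$ determines an $r$-fold covering $M$ of the circle, which we think of as a closed braid. Let $B_N(\Oo)$ be the space of such loops, for all $r$, together with a set $P\subset M$ of $N$ points meeting each component in a nonempty, equally spaced subset. It carries the vector bundle $\rb=\R^P/\R$. The source of $\alpha_\Oo$ is $\Sph[B_1(\Oo)]$.

\begin{thmx}\label{thm:A}
For every single-colored $\infty$-operad $\Oo$ there is an equivalence
\[\Op(\Oo)\simeq\Sph[B_1(\Oo)]\ \oplus\ \lim_k\bigoplus_{N}B_N(\Oo)^{-k\rb},\]
where $N\geq 2$ runs through the prime powers and the limit is formed along the Euler class of $\rb$. Up to sign, $\alpha_\Oo$ is the inclusion of the first summand. In particular, $\alpha_\Oo$ itself admits a retraction.
\end{thmx}

For the little discs operads the second summand vanishes, so that no localization is needed.

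\begin{thmx}\label{thm:B}
The map $\alpha_{\EE_n}$ is an equivalence for all $1\leq n<\infty$. More generally, $\alpha_\Oo$ is an equivalence if, for some $n$, there are $\Sigma_r$-equivariant maps $\Oo(r)\to\Conf_r(\R^n)$ for all $r\geq1$.
\end{thmx}

The commutative case is quite different. Let $\Op_r(\Oo)$ be the summand of operations of \emph{arity} $r$, that is, of maps $\THH(\C)\to\THH((\Oo(r)\otimes\C^{\otimes r})_{h\Sigma_r})$ natural in $\C\in\Catp$. Call an operation \emph{phantom} if it induces zero on $\pi_*\THH(\C)$ for every $\Oo$-algebra $\C$, and let $\Ph_*(\Oo)\subset\pi_*\Op(\Oo)$ be the subgroup of phantom operations. Finally, put
\[\Lambda:=\Big\{(a_{p,j})\in\prod_{p\text{ prime}}\prod_{j\geq1}\Z_p\ \Big|\ \text{for each $e$, we have $p^e\mid a_{p,j}$ for almost all }(p,j)\Big\}.\]

\begin{thmx}\label{thm:C}
Let $\Oo=\EE_\infty$.
\begin{enumerate}
\item For every $r\geq1$,
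\[\Op_r(\EE_\infty)\simeq\Sph[\T]\otimes\Big(\Sph\oplus\bigoplus_{p\mid r}(\Sigma^{-1}\Sph_p)^{\oplus2}\oplus\bigoplus_{p^2\mid r}\Sigma^{-2}\Sph_p\Big).\]
\item Let $\Gamma$ be the graded group whose nonzero terms are $\Gamma_0=\bigoplus_{j\geq1}\Z$, $\Gamma_{-1}=\Lambda\oplus\Lambda$ and $\Gamma_{-2}=\Lambda$. There is an isomorphism of $\pi_*\Sph$-modules
\[\pi_*\Op(\EE_\infty)\cong\big(\pi_*\Sph[\T]\otimes\Gamma\big)\oplus\Ph_*(\EE_\infty).\]
\item The group $\Ph_{-3}(\EE_\infty)=\pi_{-3}\Op(\EE_\infty)$ surjects onto $\prod_p\F_p/\bigoplus_p\F_p$.
\end{enumerate}
\end{thmx}

Thus exotic operations exist, for three reasons. The Tate diagonal gives two new families, in degrees $-1$ and $-2$. Certain infinite sums converge, and $\Lambda$ says exactly which. And there are operations of degree $-3$, although every arity separately is concentrated in degrees $\geq-2$. What we do not do is evaluate $\Ph_*(\EE_\infty)$: we identify it with an explicit $\lim^1$ (Corollary~\ref{cor:milnor}) and prove (3), but we do not know its isomorphism type.

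\subsection*{Outline}
Section~\ref{sec:maps} computes maps from $\THH$ to any reduced functor of $\THH$, and Section~\ref{sec:braids} deduces Theorem~\ref{thm:A}. Section~\ref{sec:En} proves Theorem~\ref{thm:B} and a version with several inputs and outputs. Sections~\ref{sec:comm} and~\ref{sec:phantom} prove Theorem~\ref{thm:C}. Appendix~\ref{app} contains an estimate, uniform in the prime, which is responsible for the shape of $\Lambda$.

\subsection*{Relation to other work}
We build directly on \cite{Ram}. The reduction to free algebras, the use of the Dundas--McCarthy theorem and of \cite{CCRY,RSW}, and the idea of discarding uniformly nilpotent towers all come from there. So does the computation of $\map(\THH,\THH_{hC_r})$ \cite[Theorem 4.12]{Ram}, which accounts for $\Sph$ and one copy of each $\Sigma^{-1}\Sph_p$ in Theorem~\ref{thm:C}(1).

Theorem~\ref{thm:A} is analogous to Glasman and Lawson's description of stable power operations \cite{GL}, where the restriction to prime powers also appears. Limits of extended powers go back to Jones and Wegmann \cite{JW}. Lemma~\ref{lm:ext} belongs to the circle of ideas around the Segal conjecture \cite{AGM,Car}, and we claim no novelty for it. Recent forms of that conjecture \cite{BR,Nik} concern one group at a time, whereas parts (2) and (3) of Theorem~\ref{thm:C} depend on the speed of convergence as the group varies. The order of the class $y_k$ in Appendix~\ref{app} is classical \cite{Lan,Iri}; the work there concerns its iterate $z_k$.

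\subsection*{Conventions}
We use the language of \cite{HA}, and write $\map$ for mapping spectra.
\begin{itemize}
\item $\T=\R/\Z$. An object $X\in\Sp^{B\T}$ is viewed as a functor $c\mapsto X(c)$ on $\T$-torsors.
\item For a nonempty finite set $P$ we put $\rb_P=\R^P/\R$, and $\rb_N=\rb_{\{1,\dots,N\}}$. The \emph{Euler map} is $a:S^{-\rb}\to S^0$. Towers of the form $S^{-k\rb}$ always have it as transition map.
\item A reduced functor $H$ between stable $\infty$-categories gives a tower $\Sigma^kH\Omega^k$. For $H(Y)=Y^{\otimes m}$ this is, $\Sigma_m$-equivariantly, $S^{-k\rb_m}\otimes Y^{\otimes m}$.
\item A tower is \emph{nilpotent of exponent $c$} if any $c$ consecutive transition maps compose to zero. This property is preserved by direct sums and by reduced functors, and it forces $\lim\pi_*$ and $\lim^1\pi_*$ to vanish.
\end{itemize}

\section{Maps out of $\THH$}\label{sec:maps}

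In this section we extend Ramzi's formula for maps out of $\THH$ to targets that are not additive. Let $\mathcal U:\Catp\to\Mot$ be the universal finitary localizing invariant. For a finite spectrum $V$, let $A(V)$ be the $\infty$-category of perfect modules over the free associative algebra on $V$, and let $\tilde A(V)$ be the complement of $\mathcal U A(0)$ in $\mathcal U A(V)$. We get towers
\[N_k:=\Sigma^k\tilde A(\Omega^k\Sph)\in\Mot,\qquad X_k:=\THH(N_k)\in\Sp^{B\T}.\]
The natural formula for $\THH$ of a free algebra \cite[Proposition 4.13]{Ram} gives an equivalence of towers
\begin{equation}\label{eq:X}
X_k\simeq\bigoplus_{d\geq1}\Ind_{C_d}^{\T}S^{-k\rb_d}.
\end{equation}

\begin{prop}\label{prop:maps}
For reduced functors $\Phi:\Sp^{B\T}\to\Sp$ there is an equivalence, natural in $\Phi$,
\[\map_{\Fun(\Catp,\Sp)}(\THH,\Phi\circ\THH)\simeq\lim_k\Sigma^k\Phi(\Omega^kX_k),\]
where the tower is the diagonal of the double tower $\Sigma^i\Phi(\Omega^iX_k)$. A homotopy class $\theta$ on the left vanishes at every stage of the tower if and only if it induces zero on $\pi_*\THH(\C)$ for all $\C$.
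\end{prop}

We use two results. First, $\mathcal U$ is a Dwyer--Kan localization \cite{RSW}, so restriction along it is fully faithful on arbitrary functors. Second, by the Dundas--McCarthy theorem in the form of \cite{HNS}, $\THH$ is the colimit of the functors
\[K_k:=\Omega^k\tilde K^{\mathrm{cn}}(\Fun^{\mathrm{ex}}(A(\Omega^k\Sph),-)),\]
and $\map(K_k,E\circ\mathcal U)\simeq E(N_k)$ for exact $E:\Mot\to\Sp$. Hence, naturally in $E$,
\begin{equation}\label{eq:coder}
\map(\THH,E)\simeq\lim_kE(N_k);
\end{equation}
see \cite[Corollaries 1.8 and 1.12]{Ram}.

\begin{proof}[Proof of Proposition~\ref{prop:maps}]
We may regard $G=\Phi\circ\THH$ as a functor on $\Mot$. By the dual of \cite[Theorem 6.1.1.10, Example 6.1.1.28]{HA}, $E=\lim_i\Sigma^iG\Omega^i$ is the universal exact functor mapping to $G$. As $\THH$ is exact on $\Mot$, \eqref{eq:coder} gives
\[\map(\THH,G)\simeq\map(\THH,E)\simeq\lim_k\lim_i\Sigma^i\Phi(\Omega^iX_k).\]
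The diagonal is cofinal, which proves the formula.

Let $u_k\in\pi_0\THH(N_k)$ be the image of the identity under \eqref{eq:coder}. For $j\in\Z$ it gives a class $u_{k,j}\in\pi_j\THH(\Sigma^jN_k)$. By naturality, the image of $\theta$ at stage $(i,k)$ is $\theta(u_{k,-i})$. Since $\Omega^kN_k$ is a retract of the motive of a category, a transformation that is zero on homotopy groups vanishes at every stage $(k,k)$.

Conversely, suppose that $\theta$ vanishes at all these stages. Then $\theta(u_{k,j})=0$ for $j\leq0$ by cofinality, and for $j>0$ by applying $\Sigma^jG(N_k)\to G(\Sigma^jN_k)$. By the universal property of $K_k$, the map $K_k\to\THH$ factors through the map $\map_{\Mot}(N_k,-)\to\THH$ classifying $u_k$. So every class in $\pi_j\THH(\C)$ is the image of some $u_{k,j}$ under a map of motives $\Sigma^jN_k\to\mathcal U(\C)$, and is therefore killed by $\theta$.
\end{proof}

\section{Closed braids and free algebras}\label{sec:braids}

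We now prove Theorem~\ref{thm:A}. Let $U:\mathrm{Alg}_\Oo(\Catp)\to\Catp$ be the forgetful functor and $F$ its left adjoint. By adjunction,
\begin{equation}\label{eq:adj}
\Op(\Oo)\simeq\map(\THH,\THH\circ UF).
\end{equation}
To apply Proposition~\ref{prop:maps}, we have to write the target as a functor of $\THH$.

\begin{defn}
The space of \emph{closed $\Oo$-braids} is $\Br(\Oo)=\coprod_{r\geq0}\Map(\R/\Z,\Oo(r)_{h\Sigma_r})$. A point $\omega$ determines a finite covering $M_\omega\to\R/\Z$. A component $c\subset M_\omega$ of degree $\ell$ is a torsor under $\R/\ell\Z$, which we identify with $\T$ by rescaling. For $X\in\Sp^{B\T}$ put
\[\Psi(X)=\colim_{\omega\in\Br(\Oo)}\ \bigotimes_{c\in\pi_0M_\omega}X(c).\]
Then $\Psi=\Psi(0)\oplus\Phi_\Oo$, where the reduced functor $\Phi_\Oo$ collects the terms with $r\geq1$.

For $N\geq1$, $B_N(\Oo)$ is the space of pairs $(\omega,P)$, where $P\subset M_\omega$ has $N$ elements and meets each component $c$ in one orbit of a finite subgroup $C_{d_c}\subset\T$. Its fiber over $\omega$ is thus $\coprod_{\sum d_c=N}\prod_c c/C_{d_c}$.
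\end{defn}

The following is \cite[Corollary 4.10]{Ram} with the actions of the centralizers made explicit.

\begin{prop}\label{prop:free}
There is a natural equivalence $\THH\circ UF\simeq\Psi\circ\THH$, compatible with the decompositions by arity.
\end{prop}

\begin{proof}
The $\infty$-category $UF(\C)$ is the colimit over $\coprod_r\Oo(r)_{h\Sigma_r}$ of the diagram $I\mapsto\C^{\otimes I}$, pulled back from the groupoid of finite sets. By \cite[Corollary 7.15]{CCRY}, $\THH$ of a colimit over a space is the colimit, over its free loop space, of the traces of the monodromies. Hence $\THH(UF\C)$ is the colimit over $\Br(\Oo)$ of the pullback of
\[(I,\sigma)\longmapsto\mathrm{Tr}(\C^{\otimes I};\sigma),\]
a functor on the groupoid of finite sets with a permutation, or equivalently of finite coverings of $\R/\Z$.

The trace is symmetric monoidal \cite[\S2]{HSS}. So we have a symmetric monoidal functor from coverings, under disjoint union, to $\Fun(\Catp,\Sp)$ with the pointwise tensor product. Its source is the free symmetric monoidal groupoid on the connected coverings $\coprod_\ell BC_\ell$, so it is determined by its restriction to these. By \cite[Corollary 4.8 and Appendix B]{Ram}, the trace of an $\ell$-cycle is naturally $\THH(\C)$, with the deck group acting as the rotations $C_\ell\subset\T$. Thus the restriction is $c\mapsto\THH(-)(c)$, as required.
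\end{proof}

\begin{lm}\label{lm:euler}
\begin{enumerate}
\item Let $B$ be a space with a finite covering. If $\rb^{\oplus c}$ has a nowhere vanishing section, then the tower $B^{-k\rb}$ is nilpotent of exponent $c$. This holds with $c=1$ if the covering is a disjoint union of two coverings with nonempty fibers.
\item Let $N\geq2$ and $Z\in\Sp^{B\Sigma_N}$. The map $a:S^{-\rb_N}\otimes Z\to Z$ is equivariantly null if $N$ is not a prime power, or if $N$ is a power of a prime that acts invertibly on $Z$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Scaling the section gives a fiberwise nullhomotopy of $S^0\to S^{c\rb}$. In the special case, use the characteristic function of one of the two parts.

(2) For $0<i<N$, the same argument shows that $a$ is null on $\Sigma_i\times\Sigma_{N-i}$. So $a$ is annihilated by the transfer of $1$ from this subgroup, an element of $\pi^0(B\Sigma_N)$ of degree $\binom Ni$. The greatest common divisor of these degrees is $p$ if $N$ is a power of $p$, and $1$ otherwise. An element of that degree acts invertibly on $Z$.
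\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\THH(0)=0$, there are no nonzero maps from $\THH$ to a constant functor. So \eqref{eq:adj} and Propositions~\ref{prop:maps} and~\ref{prop:free} give
\[\Op(\Oo)\simeq\lim_kW_k,\qquad W_k:=\Sigma^k\Phi_\Oo(\Omega^kX_k).\]
The fiber of $BC_d\to B\T$ over a torsor $c$ is the space $c/C_d$ of $C_d$-orbits $P\subset c$. Thus \eqref{eq:X} says that $X_k(c)\simeq\bigoplus_d\colim_{P\in c/C_d}S^{-k\rb_P}$. Distributing tensor products over colimits, we get an equivalence of double towers
\[\Sigma^i\Phi_\Oo(\Omega^iX_k)\simeq\bigoplus_{N\geq1}\ \colim_{(\omega,P)\in B_N(\Oo)}S^{-i\rb_{\pi_0M_\omega}}\otimes\bigotimes_cS^{-k\rb_{P\cap c}}.\]
Averaging over each $P\cap c$ gives a canonical splitting $\rb_P\cong\rb_{\pi_0M_\omega}\oplus\bigoplus_c\rb_{P\cap c}$, and Euler maps are multiplicative. Therefore, as towers,
\begin{equation}\label{eq:W}
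W_k\simeq\bigoplus_{N\geq1}B_N(\Oo)^{-k\rb}.
\end{equation}
The term $N=1$ is constant. The terms with $N\geq 2$ not a prime power have null transition maps by Lemma~\ref{lm:euler}(2). This proves the formula.

It remains to identify $\alpha_\Oo$. The space of closed braids with connected $M_\omega$ is $\coprod_{r\geq1}(\Oo(r)^{\gamma_r})_{hC_r}$, and by construction $\alpha_\Oo$ is the assembly map
\[\colim_\omega\map(\THH,\THH(-)(M_\omega))\to\map(\THH,\colim_\omega\THH(-)(M_\omega))\]
for the colimit over this space, followed by the inclusion into \eqref{eq:adj}. By naturality in $\Phi$, the assembly map is $\colim_\omega\lim_kX_k(M_\omega)\to\lim_k\colim_\omega X_k(M_\omega)$. For $d\geq2$ the bundle $\rb^{\oplus2}$ on the circle $\T/C_d$ has a nowhere vanishing section. So the summand $d=1$ of \eqref{eq:X} gives a $\T$-equivariant equivalence $\Sph[\T]\to\lim_kX_k\simeq\mathrm{end}(\THH)$. The identity of $\THH$ is a free generator \cite[Theorem 2.7]{Ram}, so it corresponds to $\pm1$. Hence $\pm\alpha_\Oo$ is the inclusion of the term $N=1$.
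\end{proof}

\begin{cor}\label{cor:milnor}
We have $\Ph_t(\Oo)\cong\lim^1_k\pi_{t+1}W_k$ and $\pi_t\Op(\Oo)/\Ph_t(\Oo)\cong\lim_k\pi_tW_k$.
\end{cor}

\begin{proof}
Transformations that correspond under \eqref{eq:adj} are obtained from one another by composing with the unit or the counit. So one vanishes on homotopy groups exactly when the other does. Now combine the last part of Proposition~\ref{prop:maps} with the Milnor sequence.
\end{proof}

\section{Operations on $\THH$ of $\EE_n$-algebras}\label{sec:En}

A closed $\EE_n$-braid is an embedded curve, so its marked points form a configuration in Euclidean space. This bounds the order of the Euler class independently of both the arity and $N$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The space $B_N(\Oo)$ and its covering depend only on the $\Sigma_r$-spaces $\Oo(r)$. The hypothesis thus gives maps $B_N(\Oo)\to B_N(\EE_n)$ along which $\rb$ pulls back to $\rb$. We may assume $n\geq1$.

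As $\Sigma_r$ acts freely on $\Conf_r(\R^n)$, we can take a closed $\EE_n$-braid to be a loop $\omega$ of unordered configurations, with
\[M_\omega=\{(x,s)\mid x\in\omega(s)\}\subset\R^n\times\R/\Z.\]
Fix an embedding $\iota:\R^n\times\R/\Z\to\R^{n+1}$. Then $(\omega,P)\mapsto\iota|_P\in(\R^{n+1})^P/\R^{n+1}$ is a section of $\rb^{\oplus(n+1)}$ over $B_N(\EE_n)$. For $N\geq2$ it vanishes nowhere, because $\iota|_P$ is injective and so not constant. By Lemma~\ref{lm:euler}(1), the tower $\bigoplus_{N\geq2}B_N(\Oo)^{-k\rb}$ is nilpotent of exponent $n+1$. We conclude by Theorem~\ref{thm:A}.
\end{proof}

\begin{ex}
A connected closed $\EE_1$-braid has one strand, so $\Op(\EE_1)\simeq\Sph[\T]$. For braided monoidal categories, $\pi_0\Op(\EE_2)$ is the free abelian group on the conjugacy classes of braids whose closure is a knot.
\end{ex}

\begin{rmk}
For an exact functor $L:\Sp\to\Sp$, Proposition~\ref{prop:maps} applied to $L\Phi_\Oo$ gives $\map(\THH\circ U,L\THH\circ U)\simeq\lim_kLW_k$. So for the operads of Theorem~\ref{thm:B}, the localized statement of \cite{Ram} holds for every Bousfield localization.
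\end{rmk}

The method also gives all operations with several inputs and outputs. For the trivial operad this is \cite[Theorem 2.7]{Ram}.

\begin{thm}
Let $\Oo$ be as in Theorem~\ref{thm:B} and let $i,j\geq1$. Let $B(i,j)$ be the space of $j$-tuples $(\omega_1,\dots,\omega_j)$ of closed $\Oo$-braids together with $i$ ordered points of $M=\coprod_bM_{\omega_b}$, exactly one on each component. Then, for the pointwise tensor powers on $\mathrm{Alg}_\Oo(\Catp)$,
\[\map(\THH^{\otimes i},\THH^{\otimes j})\simeq\Sph[B(i,j)].\]
\end{thm}

\begin{proof}
The functor $\C\mapsto(U\C,\dots,U\C)$ has left adjoint $F(\C_1\oplus\dots\oplus\C_i)$. We therefore have to compute maps of functors of $i$ variables
\[\bigotimes_{h=1}^i\THH(\C_h)\longrightarrow\Psi\Big(\bigoplus_{h=1}^i\THH(\C_h)\Big)^{\otimes j}.\]
The target is a colimit over $j$-tuples of closed braids with components labelled by $1,\dots,i$. It splits as a finite sum according to the set of labels used. A summand that omits a label is constant in that variable and contributes nothing. The remaining summand is reduced in each variable, and we apply Proposition~\ref{prop:maps} to one variable at a time.

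As in \eqref{eq:W}, the result is the limit of the Thom spectra of $-k(\rb_{P_1}\oplus\dots\oplus\rb_{P_i})$, where $P_h$ is the set of marked points on the components with label $h$. Embed $j$ disjoint copies of $\R^n\times\R/\Z$ in $\R^{n+1}$. The preceding proof shows that the part where some $P_h$ has at least two elements is nilpotent of exponent $n+1$. The rest is the constant tower $\Sph[B(i,j)]$.
\end{proof}

\section{Operations on $\THH$ of commutative algebras}\label{sec:comm}

In this section $\Oo=\EE_\infty$, and we prove parts (1) and (2) of Theorem~\ref{thm:C}. Put
\[D^k_mY=(S^{-k\rb_m}\otimes Y^{\otimes m})_{h\Sigma_m},\qquad Z_k(\ell,d)=(\Ind_{C_d}^\T S^{-k\rb_d})_{hC_\ell}.\]
Since $\Br(\EE_\infty)$ is the free symmetric monoidal groupoid on $\coprod_\ell BC_\ell$, we have $W_k=\bigoplus_{m\geq1}D_m^k(\bigoplus_{\ell,d}Z_k(\ell,d))$. Expand the extended powers. In a summand that involves two different pairs $(\ell,d)$, the marked points split canonically into two nonempty sets, so its transition maps are null by Lemma~\ref{lm:euler}(1). Up to these summands, $W_k$ is
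\begin{equation}\label{eq:sum}
\bigoplus_{\ell,d,m\geq1}D^k_mZ_k(\ell,d).
\end{equation}
The term $(\ell,d,m)$ has arity $\ell m$ and $N=dm$ marked points. We first compute the limit of each term, and then deal with the infinite sum.

Fix a prime $p$ and put $R^kY=(S^{-k\rb_p}\otimes Y^{\otimes p})_{hC_p}$. In the norm sequence
\[R^kY\to(S^{-k\rb_p}\otimes Y^{\otimes p})^{hC_p}\to(S^{-k\rb_p}\otimes Y^{\otimes p})^{tC_p},\]
the middle tower has limit zero, since $a$ is nonequivariantly null. The right tower is constant, since $C_p$ acts freely on the unit sphere of $\rb_p$. So $\lim_kR^kY\simeq\Sigma^{-1}(Y^{\otimes p})^{tC_p}$, and the Tate diagonal becomes a natural map
\[\delta:\Sigma^{-1}Y\to\lim_kR^kY.\]
The Segal conjecture, in the form of \cite[Theorem III.1.7]{NS}, says that $\delta$ is a $p$-completion when $Y$ is bounded below.

We also need the mod $p$ Hurewicz image of $\delta$. The tower $H_{-1}(R^k\Sph;\F_p)$ is constant for $k\geq1$, with value $\pi_0\F_p^{tC_p}=\F_p$, and $\delta(1)$ maps to the unit. Since $R^k\Sigma^t\Sph\simeq\Sigma^tR^{k-t}\Sph$, naturality gives the following. For $y\in\pi_tY$ and $k>t$, the Hurewicz image of $\delta(y)$ in $H_{t-1}(R^kY;\F_p)$ is a unit multiple of the standard class
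\begin{equation}\label{eq:hur}
e_{(k-t)(p-1)-1}\otimes y^{\otimes p}.
\end{equation}
This class is nonzero if the Hurewicz image of $y$ is. It is the class that defines the Dyer--Lashof operation $\beta Q^0$ for odd $p$, and $Q^{-1}$ for $p=2$.

\begin{lm}\label{lm:ext}
Let $Y_\bullet$ be a tower of bounded below spectra, $Y$ a finite spectrum and $Y\to\lim_kY_k$ a $p$-adic equivalence. Then $\delta$ and the projection induce equivalences
\[\Sigma^{-1}Y^\wedge_p\simeq\lim_kR^kY_k\simeq\lim_kD^k_pY_k,\]
and the transfer $\lim_kD_p^kY_k\to\lim_kR^kY_k$ is an equivalence too. For $b\geq2$ we have $\lim_kD^k_{p^b}Y_k=0$.
\end{lm}

\begin{proof}
By cofinality, $\lim_kR^kY_k\simeq\lim_k\lim_iR^iY_k\simeq\Sigma^{-1}(\lim_kY_k)^\wedge_p$. The spectra $R^kY_k$ are again bounded below, so iterating gives
\[\lim_k(R^k)^{\circ b}Y_k\simeq\Sigma^{-b}Y^\wedge_p.\]
Let $m=p^b$ with $b\geq1$. Then $(R^k)^{\circ b}Y_k$ is the spectrum of homotopy orbits of $S^{-k\rb_m}\otimes Y_k^{\otimes m}$ under a Sylow $p$-subgroup of $\Sigma_m$. Let $\pi$ be the projection to $D_m^kY_k$ and $\tau$ the transfer, so that $\pi\tau$ is a $p$-local equivalence. Localizing these two towers at $p$ does not change their limits, by Lemma~\ref{lm:euler}(2) applied to the fiber of $\Sph\to\Sph_{(p)}$. Hence $\lim_kD^k_mY_k$ is a retract of $\lim_k(R^k)^{\circ b}Y_k$, naturally in the tower.

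It follows that $\lim_kD^k_mY\to\lim_kD^k_mY_k$ is an equivalence. The functor $\lim_kD_m^k$ is exact, so we may assume that the tower is constant at $\Sph$. Then $\lim_kD^k_m\Sph$ is a retract of $\Sigma^{-b}\Sph_p$. As $\Z_p$ has no nontrivial idempotents, either it vanishes or $\pi$ and $\tau$ are both equivalences on limits.

By \eqref{eq:hur}, the generator $g=\delta^b(1)$ has nonzero Hurewicz image at each stage $k\geq1$. In the second case $\tau\pi g$ is a unit multiple of $g$. So the second case occurs exactly when $\pi g$ has nonzero Hurewicz image. Up to a unit and suspension, that image is $(\beta Q^0)^b\iota$, or $(Q^{-1})^b\iota$ if $p=2$, in the homology of the free $\EE_\infty$-ring on a class $\iota$ of degree $-k$. It is nonzero for $b=1$. It vanishes for $b\geq2$, by $\beta^2=0$ and the Adem relations $Q^0\beta Q^0=\beta Q^0Q^0$ and $Q^{-1}Q^{-1}=0$ \cite[Theorem III.1.1]{BMMS}.
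\end{proof}

The next lemma is essentially contained in the proof of \cite[Theorem 4.12]{Ram}. We recall the argument.

\begin{lm}\label{lm:Z}
If $d\nmid\ell$, the tower $Z_k(\ell,d)$ is nilpotent of exponent $2$. If $d\mid\ell$, it is $\Sph[\T/C_\ell]\otimes BC_d^{-k\rb}$. The limit of $BC_d^{-k\rb}$ is $\Sph$ for $d=1$, is $\Sigma^{-1}\Sph_p$ for $d=p$ prime, and is zero otherwise.
\end{lm}

\begin{proof}
The spectrum $Z_k(\ell,d)$ is a Thom spectrum over $\T_{h(C_d\times C_\ell)}$. This space fibers over the circle $\T/C_{\mathrm{lcm}(d,\ell)}$ with fiber $BC_{\gcd(d,\ell)}$. If $d\nmid\ell$, then $C_{\gcd(d,\ell)}$ acts intransitively on the marked points, so the tower over the fiber has null transition maps. Our tower is the cofiber of a self-map of that one, and so has exponent $2$. If $d\mid\ell$, the projections identify the space with $\T/C_\ell\times BC_d$.

For $d=p$ we have $BC_p^{-k\rb}=R^k\Sph$. If $d>1$ is not a prime power, use Lemma~\ref{lm:euler}(2). If $d=p^s$ with $s\geq2$, the Tate orbit lemma \cite[Lemma I.2.1]{NS} gives $X_{hC_d}\simeq(X_{hC_{d/p}})^{hC_p}$ for bounded below $X$. The limit then vanishes because $C_{d/p}$ acts intransitively.
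\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
The terms of \eqref{eq:sum} with $d\nmid\ell$ are all nilpotent of exponent $2$, and only finitely many other terms have a given arity. If $m>1$ is not a prime power, the transition maps are null by Lemma~\ref{lm:euler}(2). If $m>1$ is a power of $p$, then Lemma~\ref{lm:Z} allows us to apply Lemma~\ref{lm:ext}, with $Y=\Sph[\T/C_\ell]$ if $d=1$, with $Y=\Sigma^{-1}\Sph[\T/C_\ell]$ if $d=p\mid\ell$, and with $Y=0$ otherwise. So the terms with nonzero limit are exactly the following, where $j\geq1$:
\[\begin{array}{c|c|c|c}
(\ell,d,m)&\text{arity}&\text{tower}&\text{limit}\\\hline
(j,1,1)&j&\Sph[\T]&\Sph[\T]\\
(pj,p,1)&pj&\Sph[\T]\otimes R^k\Sph&\Sph[\T]\otimes\Sigma^{-1}\Sph_p\\
(j,1,p)&pj&D^k_p(\Sph[\T])&\Sph[\T]\otimes\Sigma^{-1}\Sph_p\\
(pj,p,p)&p^2j&D^k_p(\Sph[\T]\otimes R^k\Sph)&\Sph[\T]\otimes\Sigma^{-2}\Sph_p
\end{array}\]
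Here we have identified $\T/C_\ell$ with $\T$. Collecting the terms of arity $r$ gives the result.
\end{proof}

\begin{rmk}
The first row is the source of $\alpha_{\EE_\infty}$, and the second consists of Ramzi's Frobenius operations. Both are maps from $\THH$ to $Y=\THH_{hC_\ell}$. The generators of the last two rows arise from these by composing with $Y\to(Y^{\otimes p})^{tC_p}\to\Sigma(Y^{\otimes p})_{h\Sigma_p}$.
\end{rmk}

To decide which infinite sums converge, consider the classes
\[y_k=\delta(1)\in\pi_{-1}R^k\Sph,\qquad z_k=\delta(y_k)\in\pi_{-2}R^kR^k\Sph.\]
These groups are finitely generated, and the transition maps are null after inverting $p$. So both classes have $p$-power order. The following is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:orders}
\begin{enumerate}
\item For each $k$ there is an $e$ such that $p^ey_k=0$ and $p^ez_k=0$ for all primes $p$.
\item For each $e$ there is a $k$ such that $p^ey_k\neq0$ and $p^ez_k\neq0$ for all primes $p$.
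\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
By Corollary~\ref{cor:milnor}, the quotient by the phantom operations is $\lim_k\pi_*$ of \eqref{eq:sum}. Each term has finitely generated homotopy groups. For $dm>1$ its transition maps are rationally null, and so have finite image. Each term is therefore Mittag-Leffler, and $\pi_*$ commutes with its limit. An element of $\lim_k\pi_*W_k$ is thus a family of homotopy classes, one in each limit in the table, such that at each stage $k$ only finitely many are nonzero.

The first row contributes $\pi_*\Sph[\T]\otimes\Gamma_0$. For the others, write $\Sph[\T]=\Sph\oplus\Sigma\Sph$. Up to a cross term with null transition maps, $D^k_p(Y\oplus\Sigma Y)$ is $D_p^kY\oplus\Sigma D_p^{k-1}Y$, and the shift of index does not affect the finiteness condition. So it suffices to treat families indexed by $(p,j)$ in each of the three towers
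\[R^k\Sph,\qquad D^k_p\Sph,\qquad D_p^kR^k\Sph.\]
Their limits are shifts of $\Sph_p$, so the entries of such a family lie in $\pi_s\Sph_p$ for some fixed $s\geq0$.

Suppose $s=0$. The projection and the transfer are maps of towers that are equivalences on limits. So at stage $k$ the generators of the three limits have the orders of $y_k$, $y_k$ and $z_k$ respectively. By Proposition~\ref{prop:orders}(1), every family in $\Lambda$ is finitely supported at each stage. By Proposition~\ref{prop:orders}(2), no other family is.

Suppose $s>0$. Only finitely many primes occur, and each of the finite groups $\pi_s\Sph_p$ injects into some stage. So the family must be finitely supported, and we get $\bigoplus_j\pi_s\Sph$. This is $\pi_s\Sph\otimes\Lambda$, because $\Lambda/p^e\cong\bigoplus_j\Z/p^e$.

We have shown that $\pi_*\Op(\EE_\infty)/\Ph_*\cong\pi_*\Sph[\T]\otimes\Gamma$, which is the tensor product of $\pi_*\Sph$ with a torsion-free graded group. The $\lim^1$ of a tower of abelian groups is cotorsion \cite{WH}, that is, $\mathrm{Ext}^1(A,\lim^1)=0$ for torsion-free $A$. So the torsion-free group lifts to $\pi_*\Op(\EE_\infty)$, and the $\pi_*\Sph$-linear extension of a lift is the required splitting.
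\end{proof}

\begin{ex}
Let $\varphi_p$ be the Frobenius operation of arity $p$. There is an operation with components $(p^p\varphi_p)_p$. For fixed $e$, there is none with components $(p^e\varphi_p)_p$.
\end{ex}

\section{Phantom operations}\label{sec:phantom}

We now prove part (3) of Theorem~\ref{thm:C}. The idea is that each tower $\pi_{-2}D^k_p\Sph$ is pro-zero, but not uniformly in $p$. We use the following classical fact \cite[Chapter 1]{Rav}, where $p$ is odd and $q=2p-2$:
\begin{equation}\label{eq:stems}
\text{for }0<i<pq-2,\qquad\pi_i\Sph_{(p)}\cong\begin{cases}\Z/p&\text{if }i\equiv-1\bmod q,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lm}\label{lm:slow}
Let $p$ be odd and $Y_j=(D_p^{2j+1}\Sph)_{(p)}$. Then $\pi_{-2}Y_1\cong\Z/p$. The map $\pi_{-2}Y_j\to\pi_{-2}Y_1$ is surjective for $1\leq j<p$, and zero for large $j$.
\end{lm}

\begin{proof}
The mod $p$ homology of $Y_j$ has a basis consisting of the suspensions of $\beta Q^s\iota$ and $Q^s\iota$ for $s\geq-j$. So $Y_j$ has one $p$-local cell in each of the dimensions $sq-1$ and $sq$ for $s\geq-j$, the second attached to the first with degree $p$. In particular its homotopy groups are finite. On homology, the transition maps are the evident projections.

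Thus $\pi_{-2}Y_0=0$ and $\pi_{-1}Y_0=\Z/p$. The latter group is generated by the image of $\delta(1)$, by \eqref{eq:hur}, so $\pi_{-1}Y_1\to\pi_{-1}Y_0$ is onto. The fiber of $Y_1\to Y_0$ is $\Sigma^{-q-1}\Sph/p$. Hence $\pi_{-2}Y_1\cong\pi_{q-1}(\Sph/p)\cong\Z/p$.

The fiber of $Y_j\to Y_1$ has cells in dimensions $-sq-1$ and $-sq$ for $2\leq s\leq j$. Its $\pi_{-3}$ is built from subquotients of $\pi_{sq-2}\Sph_{(p)}$ and $\pi_{sq-3}\Sph_{(p)}$. For $j<p$ these vanish by \eqref{eq:stems}, which proves surjectivity.

Finally, $\lim_j\pi_{-2}Y_j=\pi_{-2}\Sigma^{-1}\Sph_p=0$ by Lemma~\ref{lm:ext}, and a tower of finite groups with limit zero is pro-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
The terms $(1,1,p)$ of \eqref{eq:sum} contain $\bigoplus_{p>2}D_p^k\Sph$ as a summand. So the tower $\pi_{-2}W_{2j+1}$ surjects onto the tower of subgroups
\[I_j=\bigoplus_{p>2}\mathrm{im}(\pi_{-2}Y_j\to\pi_{-2}Y_1)\ \subset\ I_1=\bigoplus_{p>2}\F_p.\]
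By Lemma~\ref{lm:slow}, each $I_j$ omits only finitely many of the summands $\F_p$, and each summand is omitted eventually. Hence $\lim_jI_1/I_j=\prod_{p>2}\F_p$, and
\[{\lim_j}^1I_j=\mathrm{coker}\big(I_1\to\lim_jI_1/I_j\big)\cong\prod_p\F_p\Big/\bigoplus_p\F_p.\]
As $\lim^1$ is right exact, Corollary~\ref{cor:milnor} shows that $\Ph_{-3}(\EE_\infty)$ surjects onto this group. It is all of $\pi_{-3}\Op(\EE_\infty)$ by part (2).
\end{proof}

\begin{rmk}
These phantom operations involve infinitely many primes. We do not know whether $p$-completed $\THH$ has any. This depends on whether the vanishing of $\lim_kD^k_{p^b}Y_k$ in Lemma~\ref{lm:ext} is uniform in $b$ for the towers that occur in \eqref{eq:sum}.
\end{rmk}

\appendix
\section{Orders of the Tate diagonal classes}\label{app}

This appendix proves Proposition~\ref{prop:orders}. By naturality of $\delta$, the class $z_k=\delta(y_k)$ is also the composite
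\begin{equation}\label{eq:z}
\Sigma^{-2}\Sph\xrightarrow{\ \delta\ }R^k(\Sigma^{-1}\Sph)\xrightarrow{R^k(y_k)}R^kR^k\Sph.
\end{equation}
Under $R^k\Sigma^{-1}\Sph\simeq\Sigma^{-1}R^{k+1}\Sph$, the first map is a unit multiple of $y_{k+1}$. So the order of $z_k$ divides those of $y_k$ and $y_{k+1}$. It is therefore enough to bound the order of $y_k$ from above and that of $z_k$ from below. For a fixed prime both orders are finite and tend to infinity with $k$, since the limit groups are $\Z_p$. We may thus ignore finitely many primes in each statement.

\begin{proof}[Proof of Proposition~\ref{prop:orders}(1)]
Let $p>k\geq1$ be odd. The spectrum $R^k\Sph=BC_p^{-k\rb}$ has one cell in each dimension $\geq-k(p-1)$, and $H_{-1}(R^k\Sph;\Z)=\Z/p$. By \eqref{eq:stems}, the Atiyah--Hirzebruch term $H_{-1-i}(R^k\Sph;\pi_i\Sph_{(p)})$ has order at most $p$. It vanishes unless $i=0$, or $i=sq-1$ with $1\leq s\leq k/2$. So the order of $y_k$ is at most $p^{1+k/2}$.
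\end{proof}

For the lower bound let $p$ be odd. We have $R^kR^k\Sph=BG^{-k\rb}$, where $G=C_p\wr C_p$ acts on $p^2$ points. Let $V\cong C_p\times C_p$ be the product of the diagonal of the base group and the top group. It acts simply transitively, so $2\rb|_V$ is the sum of all nontrivial complex characters of $V$. Let $w_k\in\pi_{-2}BV^{-k\rb}$ be the transfer of $z_k$. We will detect $w_2$ first in ordinary homology and then in Morava $E$-theory.

Write $H^*(BV;\F_p)=\F_p[x,t]\otimes\mathrm E(u,s)$, with exterior generators $u,s$ satisfying $\beta u=x$ and $\beta s=t$. Here $u,x$ come from the diagonal and $s,t$ from the top group. Let $\chi$ be the Euler class of $2\rb$. Thom isomorphisms identify $\colim_kH^*(BV^{-k\rb};\F_p)$ with $H^*(BV;\F_p)[\chi^{-1}]$, and similarly for $G$. The compatible families $w=(w_k)$ and $z=(z_k)$ pair with the classes of degree $-2$ in these rings.

\begin{lm}\label{lm:pair}
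For $f=us/(xt)$ we have $\langle f,w\rangle\neq0$.
\end{lm}

\begin{proof}
We have $\langle f,w\rangle=\langle\tr_V^Gf,z\rangle$. The group $N_G(V)/V$ has order $p$. It fixes $s,t$ and acts by $u\mapsto u+is$ and $x\mapsto x+it$. Transfers to $V$ from its proper subgroups vanish, so the double coset formula gives
\[(\tr_V^Gf)|_V=\sum_{i\in\F_p}\frac{(u+is)s}{(x+it)t}=-\frac{us\,t^{p-2}}{x^p-t^{p-1}x}.\]
Let $\mathcal P$ be Steenrod's external $p$th power, and put $f'=s\,t^{(p-3)/2}\,\mathcal P(u/x)$, where $u/x\in H^{-1}(R^2\Sph;\F_p)$. Up to units,
\[\mathcal P(x)|_V=x^p-t^{p-1}x,\qquad\mathcal P(u)|_V=t^{(p-1)/2}u\pm t^{(p-3)/2}sx.\]
So $f'$ and $\tr_V^Gf$ have the same restriction to $V$, up to a unit. The cohomology of $G$ is detected on $V$ and the base group \cite[\S3]{Qui}, and $\chi$ vanishes on the base group, which is intransitive. Restriction to $V$ is therefore injective after inverting $\chi$, and $\tr_V^Gf$ is a unit multiple of $f'$.

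Now use \eqref{eq:z} with $k=2$. By \eqref{eq:hur}, $y_2^*(u/x)$ generates $H^{-1}(\Sigma^{-1}\Sph;\F_p)$. Its external power is a Thom class, so $R^2(y_2)^*f'$ generates $H^{-2}(R^2\Sigma^{-1}\Sph;\F_p)$. By \eqref{eq:hur} again, this class pairs nontrivially with $\delta$. Thus $\langle f',z\rangle\neq0$.
\end{proof}

Let $E$ be a Morava $E$-theory of height $2$ at $p$, and let $E_*(-)=\pi_*(E\otimes-)$ be its uncompleted homology.

\begin{lm}\label{lm:E}
The Hurewicz image $\bar w_2\in E_{-2}(BV^{-2\rb})$ of $w_2$ is nonzero.
\end{lm}

\begin{proof}
Let $\lambda$ be the standard character of $C_p$, and let $J$ be the quotient of $BC_p^{-\lambda}$ by its bottom cell. The Euler maps of all nontrivial characters of $V$, except those with Chern classes $x$ and $t$, give
\[BV^{-2\rb}\to BC_p^{-\lambda}\otimes BC_p^{-\lambda}\to J\otimes J.\]
The bottom cohomology class of $J\otimes J$ pulls back to a unit multiple of $f$. By Lemma~\ref{lm:pair}, $w_2$ maps to a generator of the bottom homotopy group $\pi_{-2}(J\otimes J)=\Z/p$.

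The Thom isomorphism identifies the $BP_*$-module $BP_*(J\otimes J)$ with a shift of $\widetilde{BP}_*(BC_p\wedge BC_p)$. The annihilator of the bottom, or toral, class in this module is $(p,v_1)$. This is the rank two case of the Conner--Floyd conjecture, proved in \cite{RW}. The image of $w_2$ is spherical, hence primitive, so it generates a subcomodule $BP_*/(p,v_1)$ of $BP_*(J\otimes J)$. By Landweber exactness, its image in $E_*(J\otimes J)$ generates a copy of $E_*/(p,v_1)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orders}(2)]
Let $\epsilon\in E^0(BV)$ be the product of the first Chern classes of the nontrivial characters. Under Thom isomorphisms, the maps $E_*(BV^{-(2j+2)\rb})\to E_*(BV^{-2j\rb})$ are all given by the cap product with $\epsilon$ on $E_*(BV)$.

Let $g$ be the Weierstrass polynomial of $[p](X)/X$. It has even degree $p^2-1$, and $g(0)$ is a unit multiple of $p$. We claim that $\epsilon^2=g(0)\epsilon$. The ring $E^0(BV)$ is finite free over $E^0$, and it corepresents homomorphisms from the character group of $V$ to the $p$-torsion of the formal group. That group scheme is \'etale in characteristic zero. So it suffices to check the claim at points over an algebraic closure of the fraction field of $E^0$. At an injective homomorphism, $\epsilon$ is the product of the roots of $g$, which is $g(0)$. At any other homomorphism it is zero. This proves the claim.

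For $j\geq1$, Lemma~\ref{lm:E} now gives
\[0\neq\bar w_2=\epsilon^j\cap\bar w_{2j+2}=g(0)^{j-1}\epsilon\cap\bar w_{2j+2}.\]
Hence $p^{j-1}w_{2j+2}\neq0$, and so $p^{j-1}z_{2j+2}\neq0$, for every odd prime $p$.
\end{proof}

\end{document}
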